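\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\ped}{\mathrm{ped}}
\newcommand{\psd}{\mathrm{psd}}

\title{An Elementary Count of Realizable\\ Dichotomous Ordinal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{dichotomous ordinal graph} every edge is labeled \emph{short} or \emph{long}. A \emph{geometric realization} places the vertices so that precisely the long edges exceed some threshold length. A graph is \emph{pandichotomous} in~$\R^d$ if each of its labelings can be realized there. Angelini et al.\ deduced from Warren's theorem in real algebraic geometry that such a graph on $n$ vertices has fewer than $7.23\,dn$ edges. As a result, the least dimension in which a graph is pandichotomous equals its degeneracy up to a constant factor.

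We give a self-contained proof of about one page. It uses that a continuous function has a minimum on a compact set, that the gradient vanishes at a local minimum, and a count of monomials. The statement also becomes slightly stronger: if a graph has at least $7dn$ edges, then at most a $(87/128)^{dn}$ fraction of its labelings can be realized in~$\R^d$.
\end{abstract}

\section{Introduction}

An \emph{ordinal embedding} represents objects by points when only comparisons between their distances are known. The subject goes back to Shepard~\cite{shepard} and Kruskal~\cite{kruskal}. In its coarsest form, the data say that some pairs are close and some are far apart, and nothing about the other pairs.

Such data form a \emph{dichotomous ordinal graph}: a graph $G=(V,E)$ with a \emph{labeling} of each edge as \emph{short} or \emph{long}. The labeling is \emph{realizable} in a metric space~$X$ if there are a map $V\to X$ and a threshold $\delta>0$ such that an edge is long exactly if its endpoints are more than~$\delta$ apart. If all $2^{|E|}$ labelings are realizable, then $G$ is \emph{pandichotomous} in~$X$. We write $\ped(G)$ for the least~$d$ such that this holds with $X=\R^d$, and $\psd(G)$ for the least~$d$ such that it holds on the sphere~$\Sp^d$ with the geodesic metric. These are the \emph{pandichotomic Euclidean} and \emph{spherical dimensions} of~$G$.

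Alam, Kobourov, Pupyrev, and Toeniskoetter~\cite{alam} asked about the number of edges of graphs that are pandichotomous on the line or in the plane. Angelini, Cornelsen, Haase, Hoffmann, Katsanou, Montecchiani, Steiner, and Symvonis~\cite[Theorem~16]{angelini} gave a linear bound in every dimension. For a graph with $n$ vertices and $m$ edges, and an explicit constant $c\approx 7.18$, they proved the following.
\begin{enumerate}
\item[(a)] For fixed $\varepsilon>0$ and $m>(c+\varepsilon)dn$, the fraction of labelings that are realizable in~$\R^d$ tends to zero as $dn\to\infty$.
\item[(b)] If the graph is pandichotomous in~$\R^d$, then $m\le(c+o(1))dn$. For $d\ge2$ and all~$n$, it satisfies $m<\mu dn$, where $\mu\approx7.224$.
\end{enumerate}
Together with a greedy construction, this determines $\ped(G)$ and $\psd(G)+1$ up to a constant factor in terms of the degeneracy~\cite[Corollary~19]{angelini}.

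Their proof views realizable labelings as sign vectors of $m$ quadratic polynomials in $dn$ variables. The difficult step, counting the sign vectors, is supplied by Warren's theorem~\cite{warren}, which rests on general position arguments, the topology of real varieties, and B\'ezout's theorem. An entropy estimate, a numerical analysis of a transcendental inequality, and a separate argument for small graphs then give the constants. Warren's theorem is also the tool in recent work on the related problem where the edge lengths must follow a total order~\cite{maldonado}.

\paragraph{Results.}
We keep the encoding by sign vectors and count them directly. Theorem~\ref{thm:main} states that for $m\ge7dn$ at most a $(87/128)^{dn}$ fraction of the labelings is realizable in~$\R^d$. It holds for all $d,n\ge1$, and since $7<c<\mu$, it contains both (a) and~(b). The proof builds a single function that has a critical point for every realizable labeling. These points fall into $3^{dn}$ classes, and linear algebra shows that each class has at most $29^{dn}$ points. The only numerical fact needed is $3\cdot29<2^7$. Corollary~\ref{cor:dim} then recovers the relation between dimension and degeneracy, with $7$ in place of~$\mu$. We do not revisit the extremal examples or the results on special graph classes in~\cite{angelini}.

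Several ingredients are known. Multiplying the polynomials in blocks is an idea of Alon, Frankl, and R\"odl~\cite{afr} and Alon~\cite{alon}, who then apply the Milnor--Thom theorem. Counting regions by finding an extremum in each is classical; see, for example,~\cite[Appendix~A]{st}. Adding high even powers of the variables, so that the critical equations have pure powers as leading terms, is familiar from the algorithms of Basu, Pollack, and Roy~\cite[Chapter~12]{bpr}. R\'onyai, Babai, and Ganapathy~\cite{rbg} used a dimension count for zero patterns, which do not distinguish signs. What we add is to combine the blocks through a truncated quadratic penalty, of the kind used in constrained optimization. It keeps the degree of the critical equations constant and needs no general position. We have not found this argument in the literature.

\section{Preliminaries}

The \emph{degeneracy} $\dg(G)$ is the least~$k$ such that every nonempty subgraph of~$G$ has a vertex of degree at most~$k$. The degree of a polynomial is its total degree.

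We write a labeling as a vector $\sigma\in\{-1,+1\}^E$, with $+1$ for long edges. A placement of the $n$ vertices in~$\R^d$ is a point $x=(x_1,\dots,x_{dn})\in\R^{dn}$, and $x(v)\in\R^d$ denotes the position of the vertex~$v$. To each edge $e=uv$ we associate the quadratic polynomial
\[
q_e(x)=\lVert x(u)-x(v)\rVert^2-1 .
\]
A placement~$x$ \emph{strictly realizes}~$\sigma$ if $\sigma_eq_e(x)>0$ for all $e\in E$. No placement strictly realizes two different labelings. Given any realization, we can increase its threshold slightly and then scale the threshold to one. This shows the following.

\begin{observation}\label{obs:strict}
Every labeling that is realizable in~$\R^d$ is strictly realized by some placement.
\end{observation}

\section{Pandichotomic Dimension and Degeneracy}

We start with the upper bound on the dimension. Both the statement and the argument are from~\cite[Theorem~11]{angelini}. They are included to make Corollary~\ref{cor:dim} self-contained.

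\begin{theorem}\label{thm:upper}
Let $d\ge2$. If $\dg(G)\le d$, then $G$ is pandichotomous both on~$\Sp^{d-1}$ and in~$\R^d$.
\end{theorem}

\begin{proof}
Fix a labeling~$\sigma$. By induction on the number of vertices we find distinct unit vectors $p_v\in\R^d$ with $\sigma_{uv}\langle p_u,p_v\rangle<0$ for every edge~$uv$. They realize~$\sigma$ with threshold $\pi/2$ on~$\Sp^{d-1}$ and with threshold $\sqrt2$ in~$\R^d$.

Let $v$ have degree at most~$d$, and take such vectors for $G-v$. The conditions are open, so after a small perturbation the vectors of the neighbors of~$v$ are linearly independent. Hence some $p\ne0$ satisfies $\langle p_u,p\rangle=-\sigma_{uv}$ for all neighbors~$u$ of~$v$. Take $p_v=p/\lVert p\rVert$, moved slightly along the sphere if that point is occupied.
\end{proof}

We now turn to the main theorem.

\begin{theorem}\label{thm:main}
Let $d,n\ge1$, and let $G=(V,E)$ be a graph with $n$ vertices and at least $7dn$ edges. Then at most a $(87/128)^{dn}$ fraction of the labelings of~$G$ is realizable in~$\R^d$. In particular, an $n$-vertex graph that is pandichotomous in~$\R^d$ has fewer than $7dn$ edges.
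\end{theorem}

The proof uses one standard fact from linear algebra (compare~\cite[Chapter~5, \S3]{clo}).

\begin{lemma}\label{lem:monomials}
Let $Y\subset\R^N$ be finite, and let $k\ge1$. Suppose that each of $x_1^k,\dots,x_N^k$ agrees on~$Y$ with a polynomial of degree less than~$k$. Then $|Y|\le k^N$.
\end{lemma}

\begin{proof}
The real functions on~$Y$ form a vector space of dimension~$|Y|$. The monomials span it, because for $y\in Y$ the polynomial $\prod_{z\in Y\setminus\{y\}}\lVert x-z\rVert^2$ vanishes at every point of~$Y$ except~$y$. A monomial divisible by some~$x_i^k$ agrees on~$Y$ with a linear combination of monomials of smaller degree. By induction on the degree, the $k^N$ monomials with all exponents less than~$k$ already span the space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=dn$. We may assume that $|E|=7N$. Indeed, a realizable labeling stays realizable when restricted to a fixed set of $7N$ edges, and all labelings of that set have equally many extensions. There are now $128^N$ labelings. Let $\Sigma$ be the set of realizable ones. We show that $|\Sigma|\le87^N$.

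By Observation~\ref{obs:strict}, we can choose for each $\sigma\in\Sigma$ a placement $a^\sigma\in\R^N$ that strictly realizes it. Split $E$ arbitrarily into blocks $E_1,\dots,E_N$ of seven edges each, and let
\[
P_j=\lambda\prod_{e\in E_j}q_e\qquad(1\le j\le N).
\]
These polynomials have degree~$14$. As $\Sigma$ is finite and no $q_e(a^\sigma)$ is zero, we can fix $\lambda>0$ so large that $|P_j(a^\sigma)|\ge1$ for all $j$ and all $\sigma\in\Sigma$.

The function $\psi(t)=(\max\{0,1-|t|\})^2$ is continuous and nonnegative. It equals $1$ at $t=0$ and vanishes for $|t|\ge1$. It is differentiable at every $t\ne0$, with
\begin{equation}\label{eq:psi}
\psi'(t)=
\begin{cases}
2(t+1)&\text{if }-1<t<0,\\
2(t-1)&\text{if }0<t<1,\\
0&\text{if }|t|\ge1.
\end{cases}
\end{equation}
Define $F\colon\R^N\to\R$ by
\[
F(x)=\sum_{j=1}^N\psi\bigl(P_j(x)\bigr)+\eta\sum_{i=1}^Nx_i^{30}.
\]
The first sum vanishes at every~$a^\sigma$, so we can fix $\eta>0$ so small that $F(a^\sigma)<1$ for all $\sigma\in\Sigma$. In contrast, $F(x)\ge1$ whenever some $q_e(x)$ is zero, since then some $P_j(x)$ is zero.

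\medskip\noindent
\textbf{Claim 1.} Every $\sigma\in\Sigma$ is strictly realized by a placement $b^\sigma$ with $\nabla F(b^\sigma)=0$.

\begin{proof}[Proof of Claim 1]
The set $C=\{x\in\R^N:\sigma_eq_e(x)\ge0\text{ for all }e\in E\}$ is closed and contains~$a^\sigma$. Since $F$ is continuous and $F(x)\to\infty$ as $\lVert x\rVert\to\infty$, it attains its minimum over~$C$ at some point~$b^\sigma$. We have $F(b^\sigma)\le F(a^\sigma)<1$, so no $q_e$ vanishes at~$b^\sigma$. Thus $b^\sigma$ strictly realizes~$\sigma$ and lies in the interior of~$C$, which makes it a local minimum of~$F$. No $P_j$ vanishes at~$b^\sigma$ either, so $F$ is differentiable there, and its gradient is zero.
\end{proof}

The points $b^\sigma$ are distinct. Let the \emph{type} of~$b^\sigma$ record, for each~$j$, which case of~\eqref{eq:psi} applies to $t=P_j(b^\sigma)$. There are at most $3^N$ types.

\medskip\noindent
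\textbf{Claim 2.} At most $29^N$ of the points $b^\sigma$ have any given type.

\begin{proof}[Proof of Claim 2]
Let $Y$ be the set of points $b^\sigma$ of the given type. The type determines polynomials $Q_j\in\{2(P_j+1),\,2(P_j-1),\,0\}$ such that $\psi'(P_j(x))=Q_j(x)$ for all $x\in Y$. By Claim~1 and the chain rule, every $x\in Y$ satisfies
\[
x_i^{29}=-\frac1{30\eta}\sum_{j=1}^NQ_j(x)\,\frac{\partial P_j}{\partial x_i}(x)\qquad(1\le i\le N).
\]
The right-hand side is a polynomial of degree at most $14+13<29$. Lemma~\ref{lem:monomials} gives $|Y|\le29^N$.
\end{proof}

Together, the claims yield $|\Sigma|\le3^N\cdot29^N=87^N$.
\end{proof}

\begin{corollary}\label{cor:dim}
Every graph $G$ satisfies $\dg(G)/14\le\ped(G)\le\dg(G)$. If $\dg(G)\ge2$, then also $\dg(G)/14-1\le\psd(G)\le\dg(G)-1$.
\end{corollary}

\begin{proof}
If $G$ has no edges, then $\ped(G)=\dg(G)=0$. Otherwise, let $d=\ped(G)\ge1$. Every nonempty subgraph of~$G$ is pandichotomous in~$\R^d$, so its average degree is less than~$14d$ by Theorem~\ref{thm:main}. Hence $\dg(G)<14d$. On a sphere, Euclidean distance is a strictly increasing function of geodesic distance. Therefore $\ped(G)\le\psd(G)+1$, which gives the second lower bound.

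For $\dg(G)\ge2$, the upper bounds are Theorem~\ref{thm:upper}. If $\dg(G)=1$, then $G$ is a forest. Root its trees and place each non-root vertex at a new point of the line, at distance less or more than one from its parent as the label demands.
\end{proof}

\begin{remark}\label{rem:constant}
Using all $m\ge1$ edges improves the constant further. Form $\lceil m/7\rceil$ blocks of at most seven edges, and translate every placement so that a fixed vertex is at the origin, which leaves $d(n-1)$ variables. Claims~1 and~2 then bound the number of realizable labelings by $3^{\lceil m/7\rceil}29^{d(n-1)}<3^{m/7}29^{dn}$. Since $29<(128/3)^{0.9}$, their fraction is less than $(3/128)^{(m-6.3dn)/7}$. So a graph that is pandichotomous in~$\R^d$ has $m<6.3\,dn$.
\end{remark}

\section{Conclusion}

The proof of Theorem~\ref{thm:main} uses nothing about the polynomials~$q_e$ except their degree. For $m\ge N$ polynomials of degree at most~$\Delta$ in $N$ variables, take at most $N$ blocks of size at most $g=\lceil m/N\rceil$ and replace the exponent $30$ by $2\Delta g+2$. The same two claims show that there are at most $(6\Delta g+3)^N$ sign vectors without zero entries. This has the same form as Warren's bound $(4e\Delta m/N)^N$~\cite{warren}. We close with two questions.
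\begin{itemize}
\item What is the least constant $\mu$ such that $m\le\mu dn$ for all~$d$ and all graphs that are pandichotomous in~$\R^d$? By Theorem~\ref{thm:upper} and Remark~\ref{rem:constant}, it lies between $1$ and~$6.3$.
\item Given a graph with at least $7dn$ edges, can a labeling that is not realizable in~$\R^d$ be found deterministically in polynomial time?
\end{itemize}

\end{document}
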